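\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hp}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Jin}{J_{\mathrm{in}}}
\newcommand{\Jout}{J_{\mathrm{out}}}
\newcommand{\jt}{\langle t\rangle}

\begin{document}

\title{Exact quantum Dirac observables for interacting clocks\\ and the emergence of WKB time to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the operator Faddeev-Popov construction of relational Dirac observables can fail for an interacting clock, even a classically monotonic one, and we repair it. We consider a class of constraints $\epsilon^2\partial_t^2+A(t)$ in which $A(t)$ may be unbounded and need not commute at different times. We compute the induced inner product and prove that the repaired observables resolve the identity, preserve the operator algebra, and evolve with a self-adjoint Hamiltonian. These statements are exact, and the clock may have classical turning points in a bounded region. When $A(t)$ is uniformly positive, we prove that the Hamiltonian has an asymptotic expansion in operator norm whose coefficients are symmetric and local in time. Evolution in Wentzel-Kramers-Brillouin (WKB) time is therefore unitary at every order of the weak-coupling expansion. We apply the results to a Bianchi I universe with a self-interacting scalar field.
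\end{abstract}
\maketitle

\section{Introduction}

In a generally covariant theory, change is described relative to a dynamical clock. Classically, the value of $f$ when a clock $\chi$ reads $s$ is a gauge-invariant function $\Ob[f|\chi=s]$~\cite{Rovelli,Dittrich}. The map $f\mapsto\Ob[f|\chi=s]$ preserves the identity, it preserves products and brackets, and its dependence on $s$ is a Hamiltonian flow. A quantum theory of relational observables should retain these three properties in the physical Hilbert space, which we take to carry the induced (group-averaging) inner product~\cite{Landsman,Marolf}.

Chataignier~\cite{C19} proposed an operator version of the Faddeev-Popov procedure for this purpose. The prescription is model independent but formal. Unitary evolution and the emergence of WKB time were derived from it for the free relativistic particle, and it was applied to the vacuum Kasner model. In both cases the rate of the clock commutes with the constraint. The sequel~\cite{C20} identified the completeness and orthonormality conditions that a Faddeev-Popov operator must satisfy and, in the general case, assumed that they have a solution. H\"ohn, Smith, and Lock proved that the algebra is preserved for clocks that do not interact with the other variables~\cite{HSL1,HSL2}. However, the scale factor interacts with matter in most cosmological models. Interactions can make conditional states evolve nonunitarily~\cite{Rijavec}, an issue that remains under discussion~\cite{SC26}.

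The situation is similar for WKB time. The corrections to the Schr\"odinger equation found in~\cite{KS} appeared to violate unitarity. Unitarity with respect to a gauge-fixed inner product was later established at next-to-leading order~\cite{CK,C22} (see~\cite{Barvinsky} for earlier one-loop results). At higher orders there are formal expansions~\cite{Embacher1,KW} and an argument that the Klein-Gordon and induced products agree in perturbation theory~\cite{HM}. To our knowledge, these expansions have not been shown to approximate an exact unitary dynamics in the induced inner product.

This article has two aims. The first is to construct observables with all three properties, without approximation, for a class of nonseparable constraints. The second is to prove that WKB evolution is the asymptotic expansion of their dynamics to every order.

We build on two older ideas. Embacher~\cite{Embacher2} suggested that frequency sectors be defined by the sign of the operator that relates the Klein-Gordon and induced products (see also~\cite{Marolf,HartleMarolf}). He assumed the required properties of this operator and asked whether its sectors are related to his WKB-type series. We answer that question in the asymptotic sense. Wald~\cite{Wald,HiguchiWald} defined observables on a Cauchy surface by a polar decomposition, starting from a chosen subspace of positive Klein-Gordon norm. We show that the two ideas together solve the Faddeev-Popov conditions of~\cite{C19,C20}. Most of the work lies in controlling the induced inner product and the resulting Hamiltonian.

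Section~\ref{sec:general} contains the general construction and a counterexample to the original factor ordering. Section~\ref{sec:wkb} treats the weak-coupling limit, and Sec.~\ref{sec:bianchi} treats a cosmological model. We conclude in Sec.~\ref{sec:conclusions}. Hats on operators are omitted, a dot denotes $\partial_t$, and $\jt=(1+t^2)^{1/2}$ in fixed units.

\section{\label{sec:general}The General Framework}

\subsection{Classical theory}

Consider the constraint $C=-p_t^2+A(t,q,p)$, where $t$ is the clock. Its rate with respect to the proper time $\tau$ is $\Delta=-2p_t$. On an orbit that crosses $t=s$ once,
\begin{equation}\label{eq:classical}
\Ob[f|t=s]=\int\D\tau\,|\Delta|\,\delta(t-s)f\ .
\end{equation}
A related invariant is the signed number of crossings,
\begin{equation}\label{eq:Nclassical}
N=\int\D\tau\,\Delta\,\delta(t-s)\ .
\end{equation}
It does not depend on $s$ if $|t|\to\infty$ at both ends of the orbit. For a single crossing, $N=\mathrm{sgn}\,\Delta$. The branches $\sigma=\pm$ can thus be selected by either of the step functions $\Theta(\sigma\Delta)$ and $\Theta(\sigma N)$. The first was quantized in~\cite{C19}. We quantize the second, which remains an invariant when the clock interacts.

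\subsection{Quantum theory}

\subsubsection{The constraint and its solutions}

Let $\K$ be the Hilbert space of the variables other than the clock, with inner product $\langle\cdot,\cdot\rangle$. The auxiliary Hilbert space is $L^2(\mathbb{R},\K)$, with inner product $\langle\cdot|\cdot\rangle$, and
\begin{equation}\label{eq:C}
C=\epsilon^2\partial_t^2+A(t)\ ,\qquad A(t)=B(t)-w(t)\ .
\end{equation}
Here $0<\epsilon\leq1$, $B(t)$ is self-adjoint and positive, and $w$ is a real smooth function of compact support. Set $\omega=B^{1/2}$ and $\rho=B^{1/4}$. For real $a$, let $\K_a$ be the Hilbert space with norm $\|\omega^a\cdot\|$, and let $\K_\infty=\bigcap_a\K_a$. We assume the following.
\begin{itemize}
\item[(A1)] $B(t)\geq B_0>0$, and the spaces $\K_a$ do not depend on $t$, their norms being locally uniformly equivalent.
\item[(A2)] $B(t):\K_{a+2}\to\K_a$ is smooth in norm, and $\|\omega^a(\partial_t^kB)\omega^{-a-2}\|\leq c_{a,k}\jt^{-k}$ for all $a$ and $k$.
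\item[(A3)] $t\dot B\leq2B$ for large $|t|$.
\end{itemize}
No commutativity is assumed, and $B$ need not have limits as $t\to\pm\infty$. Condition (A3) keeps the clock from reaching infinity in finite proper time. The function $w$ allows $A$ to be indefinite on a bounded interval, so the classical clock may turn around.

We say that $X$ has \emph{order} $m$ if $\omega^aX\omega^{-a-m}$ is bounded for every $a$. A smooth family belongs to $\Sigma^{m,j}$ if $\|\omega^a(\partial_t^kX)\omega^{-a-m}\|\leq c_{a,k}\jt^{-j-k}$ for all $a$ and $k$. Both indices add under multiplication.

Our basic tool is the Sylvester equation. Let $S_1,S_2$ be positive operators whose real powers $S_i^a$ have order $pa$, with $p>0$. The unique solution of finite order of $S_1X+XS_2=Y$ is
\begin{equation}\label{eq:sylvester}
X=\int_0^\infty\D r\,\e^{-rS_1}Y\e^{-rS_2}\ ,\qquad\|S_1^{1/2}XS_2^{1/2}\|\leq\tfrac12\|Y\|\ .
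\end{equation}
The bound follows from the Cauchy-Schwarz inequality and $\int_0^\infty\D r\,\|S_i^{1/2}\e^{-rS_i}v\|^2=\frac12\|v\|^2$. Powers of $S_1$ on the left and of $S_2$ on the right pass through the integral, so $Y\mapsto X$ lowers the order by $p$. The argument also applies to normal operators whose real parts have these properties.

Write $\LL_SX=SX+XS$. Applying~(\ref{eq:sylvester}) to difference quotients gives $\dot\omega=\LL_\omega^{-1}\dot B$, $\dot\rho=\LL_\rho^{-1}\dot\omega$, and
\[
\partial_t\LL_S^{-1}Y=\LL_S^{-1}\big(\dot Y-\LL_{\dot S}\LL_S^{-1}Y\big)\ .
\]
By induction, $\omega\in\Sigma^{1,0}$ and $\rho^{\pm1}\in\Sigma^{\pm1/2,0}$, while $\LL_\omega^{-1}$ and $\LL_\rho^{-1}$ map $\Sigma^{m,j}$ to $\Sigma^{m-1,j}$ and $\Sigma^{m-1/2,j}$. We define
\begin{equation}\label{eq:bH}
b=\LL_\omega^{-1}\dot\omega\ ,\qquad H_1=\I(\dot\rho-\rho b)\rho^{-1}=\I\rho^{-1}(b\rho-\dot\rho)\ ,\qquad W=\epsilon^2(b^2-\dot b)-w\ .
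\end{equation}
The two forms of $H_1$ agree because $\LL_\omega b=\LL_\rho\dot\rho$. Hence $b$ and $H_1$ are symmetric elements of $\Sigma^{0,1}$, and $W\in\Sigma^{0,2}$.

Let $\xi=\I\epsilon\dot\psi$ and
\begin{equation}\label{eq:x}
x_\pm=\tfrac{1}{\sqrt2}\left[\rho\psi\pm\rho^{-1}(\xi+\I\epsilon b\psi)\right]\ .
\end{equation}
Direct differentiation turns $C\psi=0$ into
\begin{equation}\label{eq:G}
\I\epsilon\dot x=\mathcal{G}x\ ,\qquad\mathcal{G}=\omega\sigma_3+\epsilon H_1+\tfrac12\rho^{-1}W\rho^{-1}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\ ,
\end{equation}
where $\sigma_3=\mathrm{diag}(1,-1)$. A continuously differentiable self-adjoint family with constant domain generates a unitary propagator~\cite{Kato}, and bounded terms can be added by a Dyson series. Thus~(\ref{eq:G}) has a propagator $\mathcal{U}(t,s)$ on $\K\oplus\K$. It is bounded uniformly in $t$ and $s$, since $\|W\|$ is integrable.

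For integer $a$, the vector $\omega^ax$ obeys an equation whose generator differs from $\omega\sigma_3$ by an operator of norm at most $c_a(\epsilon\jt^{-1}+|w|)$. Gr\"onwall's inequality and interpolation then give, for all $a$,
\begin{equation}\label{eq:growth}
\|\omega(t)^a\,\mathcal{U}(t,s)\,\omega(s)^{-a}\|\leq c_a\left(\jt\langle s\rangle\right)^{c_a}\ .
\end{equation}
If $w=0$, both bounds on $\mathcal U$ are uniform in $\epsilon$.

Let $\mathcal{S}$ be the space of solutions with $x(t)\in\K\oplus\K$. It carries the conserved Klein-Gordon form
\begin{equation}
Q(\phi,\psi)=\langle\phi,\xi_\psi\rangle+\langle\xi_\phi,\psi\rangle=\langle x_\phi,\sigma_3x_\psi\rangle\ .
\end{equation}
Off shell, we have Green's identity
\begin{equation}\label{eq:green}
\I\epsilon\,\partial_tQ(\phi,\psi)=\langle C\phi,\psi\rangle-\langle\phi,C\psi\rangle\ .
\end{equation}
Since $\|[\sigma_3,\mathcal{G}]\|$ is integrable, $\mathcal{U}(s,t)\sigma_3\,\mathcal{U}(t,s)$ converges in norm as $t\to-\infty$ and as $t\to+\infty$. The limits define involutions $\Jin$ and $\Jout$ on $\mathcal{S}$. The forms $Q(\psi,\Jin\psi)$ and $Q(\psi,\Jout\psi)$ are the corresponding limits of $\|x(t)\|^2$, so each is equivalent to $\|x(0)\|^2$. It follows that $\Jin+\Jout$ has a bounded inverse.

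\subsubsection{The physical Hilbert space}

For continuous $f:\mathbb{R}\to\K$ of compact support, the group average is
\begin{equation}\label{eq:eta}
\eta f=\lim_{\mu\downarrow0}\int\D\tau\,\e^{(\I\tau C-\mu|\tau|)/\epsilon}f=\frac{\epsilon}{\I}\lim_{\mu\downarrow0}\left[(C-\I\mu)^{-1}-(C+\I\mu)^{-1}\right]f\ .
\end{equation}
The physical Hilbert space $\Hp$ is the completion of the range of $\eta$ in the induced product $(\eta f|\eta g)=\langle\eta f|g\rangle$. We define $C$ on those $\psi\in L^2$ for which $C\psi\in L^2$ and $x(t)$ is continuous and vanishes at infinity. By~(\ref{eq:green}), $C$ is symmetric on this domain.

\medskip\noindent\textbf{Result I.} \emph{Under (A1)--(A3), $C$ is essentially self-adjoint on this domain, the limit~(\ref{eq:eta}) exists locally uniformly in $t$, and $\Hp=\mathcal{S}$. Moreover,}
\begin{equation}\label{eq:induced}
(\phi|\psi)=\tfrac12Q\big(\phi,(\Jin+\Jout)\psi\big)\ ,\qquad Q(\phi,\psi)=(\phi|N\psi)\ ,\qquad N:=2(\Jin+\Jout)^{-1}\ .
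\end{equation}

To prove this, we construct the resolvent from solutions of $(C-\I\mu)\psi=0$ that decay at one end. Let $0\leq\mu\leq B_0/2$. Equations~(\ref{eq:bH})--(\ref{eq:G}) remain valid with $B$ replaced by $B-\I\mu$, and we mark the modified operators with a subscript $\mu$. We have $\omega_\mu-\omega=-\I\mu(\omega_\mu+\omega)^{-1}\in\mu\Sigma^{-1,0}$ and likewise $\rho_\mu-\rho\in\mu\Sigma^{-3/2,0}$. Also,
\[
\LL_{\omega_\mu}(b_\mu-b)=\partial_t(\omega_\mu-\omega)-\LL_{\omega_\mu-\omega}\,b\in\mu\Sigma^{-1,1}\ .
\]
From these relations and the spectral theorem,
\begin{equation}\label{eq:damping}
H_{1,\mu}-H_1\in\mu\Sigma^{-2,1}\ ,\qquad\mathrm{Im}\,\omega_\mu\leq-\tfrac{\mu}{3}\,\omega^{-1}\ .
\end{equation}

Let $u_\pm(t,t')$ be the propagators generated by $\pm\omega_\mu+\epsilon H_{1,\mu}$. Take $T$ large, independently of $\mu$. For $t\geq T$, Eq.~(\ref{eq:damping}) shows that $y=u_\pm(t,t')y_0$ satisfies
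\begin{equation}\label{eq:contraction}
\pm\epsilon\,\partial_t\|y\|^2\leq-\tfrac{\mu}{2}\|\rho^{-1}y\|^2\ .
\end{equation}
Thus $u_+$ is a contraction forward in $t$ and $u_-$ is a contraction backward in $t$. In these directions, $\mu\int\D t\,\|\rho^{-1}y\|^2\leq2\epsilon\|y_0\|^2$.

Next we show that $y=u_+(t,t')y_0$ tends to zero if $\mu>0$. By density, we may take $y_0\in\K_\infty$. Equation~(\ref{eq:bH}) gives $\dot\omega+\I[H_1,\omega]=2\rho b\rho$. The map $\LL_\omega^{-1}$ preserves positivity, $b=\LL_\omega^{-2}\dot B$, and $\LL_\omega^{-2}B=\frac14$, so (A3) implies $tb\leq\frac12$. By~(\ref{eq:damping}), the $\mu$-dependent contribution to $\partial_t\|\rho y\|^2$ is nonpositive for large $T$. Therefore
\[
\partial_t\|\rho y\|^2\leq2\langle\rho y,b\rho y\rangle\leq t^{-1}\|\rho y\|^2\ ,
\]
and $\|\rho y\|^2\leq ct$. Since $\|y\|^4\leq\|\rho y\|^2\|\rho^{-1}y\|^2$, the integral $\int^\infty\D t\,\|y\|^4/t$ is finite. As $\|y\|$ is nonincreasing, it tends to zero.

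For $q\in\K$ and $t\geq T$, consider the integral equations
\begin{equation}\label{eq:jost}
x_+(t)=u_+(t,T)q+\int_T^t\D t'\,u_+(t,t')r(t')\ ,\qquad x_-(t)=\int_t^\infty\D t'\,u_-(t,t')r(t')\ ,
\end{equation}
where $r=(2\I\epsilon)^{-1}\rho_\mu^{-1}W_\mu\rho_\mu^{-1}(x_++x_-)$. Since $\|r\|\leq ct^{-2}\|x\|$, iteration converges among bounded functions for large $T$, uniformly in $\mu$. It yields a solution of $(C-\I\mu)\psi=0$. For $\mu>0$, dominated convergence gives $x(t)\to0$, and~(\ref{eq:contraction}) with Minkowski's inequality gives $\psi\in L^2([T,\infty),\K)$. For $\mu=0$, we obtain exactly the solutions with $x_-(t)\to0$, which form $\ker(\Jout-1)$. At fixed times, $u_\pm$ is norm continuous in $\mu$. By dominated convergence in each term of the iteration, so is the map $q\mapsto x(T)$.

The reflection $t\to-t$ exchanges $x_+$ and $x_-$. It provides solutions that decay at $-\infty$ and that span $\ker(\Jin+1)$ at $\mu=0$. The identities $\Jout N=N\Jin$ and $\Jin N=N\Jout$ show that
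\[
\Pi=\tfrac12N(1+\Jin)
\]
is the projection onto $\ker(\Jout-1)$ along $\ker(\Jin+1)$. By norm continuity, the two families remain complementary for small $\mu>0$, with projections $\Pi_\mu\to\Pi$ on Cauchy data.

Let $G^{\rm ret}_\mu f$ and $G^{\rm adv}_\mu f$ be the retarded and advanced solutions of $(C-\I\mu)\psi=f$, and let $E_\mu=G^{\rm ret}_\mu-G^{\rm adv}_\mu$. The solution
\begin{equation}\label{eq:resolvent}
\psi=G^{\rm ret}_\mu f-(1-\Pi_\mu)E_\mu f
\end{equation}
equals $\Pi_\mu E_\mu f$ at late times and $-(1-\Pi_\mu)E_\mu f$ at early times. It therefore lies in the domain of $C$. For $C+\I\mu$, the roles of $x_\pm$ are exchanged, and $\Pi$ is replaced by $\Pi'=-\frac12N(1-\Jin)$. Both $C\mp\I\mu$ have dense range, which proves essential self-adjointness.

Since $\Pi-\Pi'=N$, the limit of~(\ref{eq:resolvent}) gives $\eta f=-\I\epsilon NE_0f$. Integrating~(\ref{eq:green}) yields $Q(\phi,E_0f)=\frac{\I}{\epsilon}\langle\phi|f\rangle$ for $\phi\in\mathcal{S}$. Hence $Q(\phi,N^{-1}\eta f)=\langle\phi|f\rangle$. This proves~(\ref{eq:induced}) on the range of $\eta$. It also shows that no nonzero $\phi\in\mathcal S$ is orthogonal to that range, which completes the proof.

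The operator $N$ is self-adjoint and invertible, and $\|N\|\leq1$ because $|Q(\psi,\psi)|\leq\|x(t)\|^2$. It is the symmetric quantization of~(\ref{eq:Nclassical}), which is Marolf's invariant extension of the identity~\cite{Marolf}.

The complementarity of the in and out subspaces is due to Derezi\'nski and Siemssen~\cite{DS}. They conjectured that the associated Feynman propagator is the boundary value of the resolvent of a distinguished self-adjoint realization. This is known on classes of asymptotically flat spacetimes~\cite{Vasy,Taira,MV}, and the argument above proves it under (A1)--(A3).

\subsubsection{Matrix elements of quantum Dirac observables}

We now allow other clocks. Let $\K_\chi$ be the Hilbert space of wave functions on a surface $\chi=s$, and let $\mathcal{Y}$ be a Hilbert space embedded densely and continuously in it. We call the surface a \emph{Cauchy slice} if the value $R\psi$ and the normal momentum $R'\psi$ define an isomorphism $(R,R'):\mathcal{S}\to\mathcal{Y}\oplus\mathcal{Y}^*$ with
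\begin{equation}\label{eq:slice}
Q(\phi,\psi)=\langle R\phi,R'\psi\rangle+\langle R'\phi,R\psi\rangle\ .
\end{equation}
Each surface $t=s$ is a Cauchy slice, with $R\psi=\psi(s)$, $R'\psi=\xi(s)$, and $\mathcal{Y}=\K_{1/2}$. For a wave equation on a globally hyperbolic minisuperspace with compact Cauchy surfaces, the space of solutions with data in $H^{1/2}\oplus H^{-1/2}$ does not depend on the Cauchy temporal function~\cite{BW}. In that case, the level sets of every such function qualify.

The induced matrix elements of a group-averaged operator are its auxiliary matrix elements between solutions~\cite{Marolf,C19}. Thus, for $f$ acting on $\K_\chi$, the average of $f\delta(\chi-s)$ is $R^*fR$, where $R$ is viewed as a map $\Hp\to\K_\chi$. We set
\begin{equation}\label{eq:FP}
\Theta_\sigma=\Theta(\sigma N)\ ,\qquad\Hp_\sigma=\Theta_\sigma\Hp\ ,\qquad\Omega^{-2}=\sum_\sigma\Theta_\sigma R^*R\,\Theta_\sigma\ ,
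\end{equation}
and we define the quantum version of~(\ref{eq:classical}) by
\begin{equation}\label{eq:O}
\Ob[f|\chi=s]=\sum_\sigma\Omega\,\Theta_\sigma R^*fR\,\Theta_\sigma\Omega\ .
\end{equation}
This is the prescription of~\cite{C19} with $\Theta(\sigma\Delta)$ replaced by $\Theta(\sigma N)$. For constant $A>0$ and $\chi=t$, we have $N=\mathrm{sgn}\,\Delta$ and $\Omega^2=|\Delta|$, so the two prescriptions coincide.

\medskip\noindent\textbf{Result II.} \emph{On every Cauchy slice, $\Omega^{-2}$ has no zero modes, and $\psi\mapsto(R\,\Theta_+\Omega\psi,R\,\Theta_-\Omega\psi)$ extends to a unitary map $V:\Hp\to\K_\chi\oplus\K_\chi$. Hence the form~(\ref{eq:O}) extends to $V^*(f\oplus f)V$, and for bounded $f$ and $g$,}
\begin{equation}\label{eq:hom}
\Ob[1]=1\ ,\qquad\Ob[fg]=\Ob[f]\,\Ob[g]\ ,\qquad\Ob[f^*]=\Ob[f]^*\ .
\end{equation}

The main step is to show that $R:\Hp_\sigma\to\mathcal{Y}$ is an isomorphism. Let $\nu=\|N^{-1}\|^{-1}$. For $\psi\in\Hp_\sigma$, Eq.~(\ref{eq:slice}) gives
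\[
\nu\,(\psi|\psi)\leq|Q(\psi,\psi)|\leq c\,\|R\psi\|_{\mathcal{Y}}\,(\psi|\psi)^{1/2}\ ,
\]
so the map is injective with closed range. Suppose that $q\in\mathcal{Y}^*$ annihilates the range, and let $\phi_q$ be the solution with data $(0,q)$. Then $(N\phi_q|\psi)=\langle q,R\psi\rangle=0$ for all $\psi\in\Hp_\sigma$, so $\phi_q\in\Hp_{-\sigma}$. But $Q(\phi_q,\phi_q)=0$, and $Q$ is definite on $\Hp_{-\sigma}$. Therefore $q=0$.

It follows that $F\psi=(R\,\Theta_+\psi,R\,\Theta_-\psi)$ is bounded and injective, with dense range in $\K_\chi\oplus\K_\chi$. In its polar decomposition $F=V|F|$, the factor $V$ is unitary and $|F|=\Omega^{-1}$. This proves Result II.

For an orthonormal basis $|n\rangle$ of $\K_\chi$, let $|\sigma,n;s)$ be the image under $V^*$ of $|n\rangle$ placed in the slot $\sigma$. These states are complete and orthonormal in $\Hp$, which are the two conditions assumed in~\cite{C20}. Unbounded self-adjoint operators $f$ give self-adjoint observables with the same spectrum. The descriptions on two slices, whether of one clock or of different clocks, are related by the unitary map $V_2V_1^*$. The sectors $\Hp_\pm$ are the same for all clocks.

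The construction is unique in the following sense. Suppose that $\Hp$ is split into two subspaces that are orthogonal for both $Q$ and $(\cdot|\cdot)$, with $Q$ positive on one and negative on the other. Then both are invariant under $N$, so they are $\Hp_\pm$. Given these sectors, a positive $\Omega$ for which $F\Omega$ is isometric satisfies $\|\Omega^{-1}\psi\|=\|F\psi\|$, so it equals $|F|^{-1}$.

\subsubsection{Comparison with the original factor ordering}

The original ordering can fail even for a monotonic clock. Take $\K=\mathbb{C}$ and $\epsilon=1$, with $A=1$ for $|t|<\pi$ and $A=\kappa^2>0$ elsewhere. The inverse Faddeev-Popov operator of~\cite{C19} at $s=0$ has the quadratic form
\begin{equation}\label{eq:old}
\sum_\sigma\left|\big(\Theta(\sigma p_t)\psi\big)(0)\right|^2\ .
\end{equation}
The odd solution is $\sin t$ for $|t|<\pi$ and $-\kappa^{-1}\sin[\kappa(t-\pi)]$ for $t>\pi$. It vanishes at the origin, so both amplitudes in~(\ref{eq:old}) are proportional to its Hilbert transform there, that is, to
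\[
I(\kappa)=\int_0^\infty\D t\,\frac{\psi(t)}{t}=\int_0^\pi\D t\,\frac{\sin t}{t}-\frac1\kappa\int_0^\infty\D y\,\frac{\sin y}{y+\pi\kappa}\ .
\]
Now $I(1)=\pi/2$, whereas $I(\kappa)\to-\infty$ as $\kappa\to0$. This change of sign persists if the two steps of $A$ are smoothed symmetrically over sufficiently short intervals. By continuity, $I(\kappa)=0$ for some smooth positive $A$ that satisfies (A1)--(A3). The form~(\ref{eq:old}) then has rank at most one on the two-dimensional space $\Hp$, and no prefactor can turn it into the identity. Result II does apply to this model.

Some restriction on the constraint is unavoidable. Let $\dim\K=n<\infty$, with an arbitrary continuous Hermitian $A(t)$. The proof of Result II uses only that $\Hp=\mathcal{S}$. Conversely, a complete orthonormal system with two sectors requires $\dim\Hp=2n$. Thus, for finitely many channels, \emph{the two-sector Faddeev-Popov conditions can be solved if and only if every solution of the constraint is a physical state}. For example, $A=\mathrm{diag}(1,1,-1)$ gives $\dim\Hp=4$. Since four is not a multiple of three, no definition of $\Ob$ can satisfy~(\ref{eq:hom}).\footnote{Evanescent modes also affect the Kasner example of~\cite{C19}. The integral over $p_+$ in its transition amplitude produces a factor $\Theta(p_\alpha^2-p_-^2)$ that is omitted there, so the eigenstates used in that example are complete but not orthonormal.}

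\subsubsection{Dynamics of Dirac observables}

We return to the clock $t$ and write $V_s\psi=(\Phi_+(s),\Phi_-(s))$. The invariant transition amplitudes are the matrix elements of
\[
V_{s'}V_s^*=U_+(s',s)\oplus U_-(s',s)\ ,
\]
which is unitary by Result II. It remains to show that this evolution has a Hamiltonian and to identify it.

By a \emph{formal series of order $m$} we mean $\sum_j\epsilon^jX_j$ with $X_j\in\Sigma^{m-j,j}$. The Riccati equation
\begin{equation}\label{eq:riccati}
Z^2+\I\epsilon\dot Z=B
\end{equation}
has a unique formal solution of order one with $Z_0=\omega$. It is given by
\begin{equation}\label{eq:recursion}
Z_j=-\LL_\omega^{-1}\Big(\I\dot Z_{j-1}+\sum_{0<l<j}Z_lZ_{j-l}\Big)\ ,
\end{equation}
and induction shows that $Z_j^*=(-1)^jZ_j$. Both $Z_+=Z$ and $Z_-=-Z^*$ solve~(\ref{eq:riccati}). Their difference $\Gamma=Z+Z^*=2\omega+\dots$ is even in $\epsilon$. Its inverse and its symmetric square root are defined recursively, the latter by means of $\LL_\rho^{-1}$. We define $H_j\in\Sigma^{1-j,j}$ by
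\begin{equation}\label{eq:Hformal}
\Gamma^{1/2}Z_\sigma\Gamma^{-1/2}+\I\epsilon\,(\partial_t\Gamma^{1/2})\,\Gamma^{-1/2}=\sum_{j\geq0}\sigma^{j+1}\epsilon^jH_j\ .
\end{equation}
Then $H_0=\omega$, and $H_1$ is the operator in~(\ref{eq:bH}). Each $H_j(s)$ depends only on $B$ and finitely many of its derivatives at $s$. Each is also symmetric. Indeed, for $\sigma=+$, subtracting the adjoint of~(\ref{eq:Hformal}) and multiplying by $\Gamma^{1/2}$ on both sides gives $Z^2-Z^{*2}+\I\epsilon\dot\Gamma$, which vanishes by~(\ref{eq:riccati}).

\medskip\noindent\textbf{Result III.} \emph{(a) Under (A1)--(A3), $U_\sigma$ preserves $\K_\infty$, on which}
\begin{equation}\label{eq:schrodinger}
\I\epsilon\,\partial_s\Phi_\sigma=H_\sigma(s)\Phi_\sigma\ .
\end{equation}
\emph{The operator $H_\sigma(s)$ is self-adjoint on $\K_1$ and differs from $\sigma\omega(s)$ by a bounded operator.}

\emph{(b) Suppose also that $w=0$. Let $B$ depend on $\epsilon$ in any way, provided that the constants in (A1) and (A2) do not. Then, for every $n$, for small $\epsilon$, and for $s,s'$ in any bounded interval,}
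\begin{equation}\label{eq:allorders}
\Big\|H_\sigma(s)-\sum_{j=0}^n\sigma^{j+1}\epsilon^jH_j(s)\Big\|\leq c_n\epsilon^{n+1}\ ,\qquad\big\|U_\sigma(s',s)-U_\sigma^{[n]}(s',s)\big\|\leq c_n\epsilon^n\ ,
\end{equation}
\emph{where $U^{[n]}_\sigma$ is the unitary propagator of the truncated series.}

\medskip
We prove both parts together. For a formal series of order $m$, we write $X\sim\sum_j\epsilon^jX_j$ if, for every $n$, the operator $\epsilon^{-n}(X-\sum_{j<n}\epsilon^jX_j)$ has order $m-n$, uniformly for small $\epsilon$ and locally uniformly in $s$. Statements involving $\sim$ refer to case (b). Operators on $\mathcal{S}$ are represented by their action on $x(s)$.

\emph{Step 1: the asymptotic involutions.} We compare $\Jin$ and $\Jout$ with a local expression, in the manner of superadiabatic theory~\cite{Nenciu} and of the analysis of in and out states in~\cite{GW}. Cauchy data can be formally decomposed as
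\begin{equation}\label{eq:split}
(\psi,\xi)=\sum_\sigma(v_\sigma,Z_\sigma v_\sigma)\ ,\qquad v_\sigma=\sigma\Gamma^{-1}(\xi-Z_{-\sigma}\psi)\ .
\end{equation}
Let $\mathcal{J}$ be the map $v_\sigma\mapsto\sigma v_\sigma$. In the variables $x$, it is a formal series of order zero with leading term $\sigma_3$. For $w=0$, Eq.~(\ref{eq:riccati}) says that the evolution preserves both summands of~(\ref{eq:split}), so $\I\epsilon\dot{\mathcal{J}}=[\mathcal{G},\mathcal{J}]$. If $\mathcal{J}^{[n]}$ is the truncation after $\epsilon^n$, then
\[
e_n:=\I\epsilon\dot{\mathcal{J}}^{[n]}-[\mathcal{G},\mathcal{J}^{[n]}]\in\epsilon^{n+1}\Sigma^{-n,n+1}\ .
\]
For $w\neq0$, $e_n$ has an additional term of order $-1$ with compact support in $t$. Since $\mathcal{J}^{[n]}(t)-\sigma_3\to0$ in norm at infinity,
\begin{equation}
\Jout-\mathcal{J}^{[n]}(s)=\frac{1}{\I\epsilon}\int_s^\infty\D t\ \mathcal{U}(s,t)\,e_n(t)\,\mathcal{U}(t,s)\ .
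\end{equation}
To estimate this as a map between two given spaces $\K_a$, choose $n$ so large that the decay of $e_n$ overcomes the growth in~(\ref{eq:growth}). We conclude that $\Jout-\sigma_3$ has order $-1$ and that $\Jout\sim\mathcal{J}$. The same holds for $\Jin$. Thus $N^{-1}=\Jout+K$, where $K$ has order $-1$ and $K\sim0$.

\emph{Step 2: the sectors.} Suppose that $X^{\pm1}$ have order zero, $Y$ has order $-1$, and $X+Y$ is invertible on the underlying Hilbert space. For every $k$,
\begin{equation}\label{eq:inverse}
(X+Y)^{-1}=\sum_{l<2k}(-X^{-1}Y)^lX^{-1}+(X^{-1}Y)^k(X+Y)^{-1}(YX^{-1})^k\ .
\end{equation}
The last term maps $\K_{-k}$ to $\K_k$. Hence $(X+Y)^{-1}-X^{-1}$ has order $-1$, and inverses can be expanded term by term when $Y=O(\epsilon)$. Apply this with $X=\Jout-\zeta$ and $Y=K$, noting that $X^{-1}=(\Jout+\zeta)/(1-\zeta^2)$. Multiply by $\zeta^{-1}$ and integrate around the interval $\sigma[1,\nu^{-1}]$ within the half-plane $\sigma\,\mathrm{Re}\,\zeta>0$. In case (b), the uniform bound on $\mathcal U$ allows a contour independent of $\epsilon$. We obtain
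\begin{equation}\label{eq:sectors}
\Theta_\sigma N=\tfrac12(\sigma+\Jout)+K_\sigma\ ,
\end{equation}
where $K_\sigma$ has order $-1$ and $K_\sigma\sim0$.

\emph{Step 3: the measure.} Let $P=R\,\Theta_\sigma R^*$ and $P'=R'\Theta_\sigma R^*$ on the slice $t=s$. By~(\ref{eq:slice}), $R^*q=N\phi_q$. Therefore $(Pq,P'q)$ are the Cauchy data of $\Theta_\sigma N\phi_q$. The solution $\phi_q$ has $x_\pm=\pm\rho^{-1}q/\sqrt2$ and $v_\sigma=\sigma\Gamma^{-1}q$. Equation~(\ref{eq:sectors}) then shows that $2\rho P\rho-1$ and $2P'-\sigma$ have order $-1$, and that
\begin{equation}\label{eq:P}
P\sim\Gamma^{-1}\ ,\qquad P'\sim Z_\sigma\Gamma^{-1}\ .
\end{equation}
From $\I\epsilon\,\partial_sR=R'$ we find $\I\epsilon\dot P=P'-P'^*$. Thus $\dot P$ has order $-1$, and~(\ref{eq:riccati}) gives $\dot P\sim\partial_s\Gamma^{-1}$. This derivative exists in norm after a finite loss of order, because the dependence on $s$ enters only through $\mathcal{U}(s,0)$ and~(\ref{eq:x}).

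The operator $\rho P\rho$ is invertible because $R:\Hp_\sigma\to\K_{1/2}$ is an isomorphism. Set $D=P^{-1}$. By~(\ref{eq:inverse}), $D-2\omega$ has order zero and $D\sim\Gamma$. Since $D^{\pm1}$ have orders $\pm1$, interpolation shows that $D^a$ has order $a$. The derivative $\dot D=-D\dot PD$ has order one, so~(\ref{eq:sylvester}) shows that $\partial_sD^{1/2}$ exists and has order $\frac12$.

To expand these operators, let $X=D^{1/2}-\sqrt2\rho$. It satisfies $D^{1/2}X+\sqrt2X\rho=D-2\omega$, so in case (b) it is $\epsilon$ times an operator of order $-\frac12$. We can therefore iterate the equations
\[
\sqrt2\,\LL_\rho X=D-2\omega-X^2\ ,\qquad\sqrt2\,\LL_\rho\,\partial_sD^{1/2}=\dot D-\LL_X\,\partial_sD^{1/2}\ .
\]
Each iteration gains one power of $\epsilon$ and one order. The formal series obey the same equations, so $D^{1/2}\sim\Gamma^{1/2}$ and $\partial_sD^{1/2}\sim\partial_s\Gamma^{1/2}$. Also, $D^{-1/2}=PD^{1/2}\sim\Gamma^{-1/2}$.

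\emph{Step 4: the Hamiltonian.} For $\psi\in\Hp_\sigma$, the relation $F=(FF^*)^{1/2}V$ gives $\Phi_\sigma(s)=D^{1/2}\psi(s)$. If $\Phi_\sigma(s)\in\K_\infty$, the injectivity of $R$ on $\Hp_\sigma$ implies $\psi=\Theta_\sigma R^*D\psi(s)$. This solution has data in $\K_\infty$ at all times, and $\xi(s)=P'D\psi(s)$. Differentiating $\Phi_\sigma$, we obtain~(\ref{eq:schrodinger}) with
\begin{equation}\label{eq:Hexact}
H_\sigma=D^{1/2}P'D^{1/2}+\I\epsilon\,(\partial_sD^{1/2})\,D^{-1/2}\ .
\end{equation}
By Step 3, $H_\sigma-\sigma\omega$ has order zero. It is symmetric because $\|\Phi_\sigma\|$ is conserved, so $H_\sigma$ is self-adjoint on $\K_1$. This proves (a). Inserting the expansions of Step 3 into~(\ref{eq:Hexact}) gives~(\ref{eq:Hformal}), and hence the first bound in~(\ref{eq:allorders}). The second follows from Duhamel's formula.

For an $s$-independent operator $f$ of finite order, Eq.~(\ref{eq:schrodinger}) gives the Heisenberg equation
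\begin{equation}\label{eq:heisenberg}
\I\epsilon\,\partial_s\Ob[f|t=s]=\big[\Ob[f|t=s],\,V_s^*(H_+\oplus H_-)V_s\big]
\end{equation}
on states with data in $\K_\infty$. Like the induced product, the exact Hamiltonian depends on $A(t)$ at all times (a similar feature was noted in~\cite{HiguchiWald}). Part (b) shows that this nonlocality is smaller than any power of $\epsilon$. Step 1 also gives $N^2=1+O(\epsilon^n)$ for all $n$, which proves for this class the perturbative agreement of inner products discussed in~\cite{HM}.

\section{\label{sec:wkb}The Relativistic Particle in a Time-Dependent Background}

\subsection{The weak-coupling expansion}

Consider a heavy clock coupled to light variables,
\begin{equation}\label{eq:BO}
\left[\frac{\hbar^2}{2M}\partial_t^2+\frac M2+h(t)\right]\psi=0\ .
\end{equation}
The background Hamilton-Jacobi function is $\mp Mt$, so $t$ is the WKB time. The case treated in~\cite{C19} is $M=mc^2$ and $h=\mathbf{p}^2/2m$. We allow any $h(t)\geq0$ for which $1+h$ satisfies (A1)--(A3). An example is an oscillator whose positive frequency varies smoothly during a finite interval.

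Equation~(\ref{eq:BO}) has the form~(\ref{eq:C}) with
\[
\epsilon=\hbar/M\ ,\qquad B=1+2h/M\ ,\qquad w=0\ .
\]
For $M\geq2$ and integer $l\geq0$, the norm $\|B^lv\|$ is uniformly equivalent to $\|v\|+M^{-l}\|(1+h)^lv\|$. This gives (A2) for $a=2l$, uniformly in $M$, and duality and interpolation give it for all $a$. Conditions (A1) and (A3) are inherited from $1+h$. Thus Result III(b) applies. Since it leaves $\omega$ unexpanded, its error bounds hold for states of arbitrarily high energy.

To obtain the usual power series, we measure orders with respect to $1+h$. Call an operator \emph{expandable} if, for every $n$, it is a polynomial in $1/M$ plus $M^{-n}$ times a remainder, where the coefficients and the remainder have finite order, uniformly in $M$. By Taylor's theorem, $\rho^{\pm1}$ and $\omega$ are expandable, and so are the derivatives of $B$. For $S=\omega$ or $\rho$, the map $\LL_S^{-1}$ has norm at most $\frac12$, commutes with multiplication by $h$ on either side, and satisfies
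\[
\LL_S^{-1}Y=\tfrac12Y-\tfrac12\LL_S^{-1}\LL_{S-1}Y\ .
\]
Iterating this identity shows that $\LL_S^{-1}$ preserves expandability. Every $Z_j$ and $H_j$ is built from these ingredients in finitely many steps, so all of them are expandable.

The coefficients can be read from~(\ref{eq:riccati}):
\begin{align}
M(Z-1)&=h-\frac{h^2+\I\hbar\dot h}{2M}+\frac{1}{M^2}\left(\frac{h^3}{2}+\frac{\I\hbar}{2}(h\dot h+\dot hh)-\frac{\hbar^2}{4}\ddot h\right)+\dots\ ,\label{eq:Zseries}\\
(\Gamma/2)^{1/2}&=1+\frac{h}{2M}-\frac{3h^2}{8M^2}+\dots\ .
\end{align}
Equation~(\ref{eq:Zseries}) is Embacher's series, Eq.~(4) of~\cite{Embacher2}. The exact sector $\Hp_+$ is characterized by $\xi=P'D\psi$, and we have shown that $P'D\sim Z$. His series is therefore the asymptotic expansion of the sector selected by the induced product, whether or not it converges.

\subsection{The invariant transition amplitude}

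The term $-\I\hbar\dot h/2M$ in~(\ref{eq:Zseries}) is the apparent violation of unitarity found in~\cite{KS}. The Faddeev-Popov measure in~(\ref{eq:Hformal}) removes it, together with the anti-Hermitian terms of all higher orders. We obtain
\begin{equation}\label{eq:NNLO}
\I\hbar\,\partial_s\Phi_+=\left[M+h-\frac{h^2}{2M}+\frac{1}{M^2}\left(\frac{h^3}{2}+\frac{\I\hbar}{8}[\dot h,h]-\frac{\hbar^2}{4}\ddot h\right)+\dots\right]\Phi_+\ .
\end{equation}
The order $1/M$ is the one at which unitarity was shown in~\cite{CK,C22}. Every further term is fixed by~(\ref{eq:recursion}) and~(\ref{eq:Hformal}) and is symmetric. The equation remains linear, and no rescaling by expectation values is needed.

The series also controls the amplitudes when $h$ is unbounded. For every $n$, we can write $M(H_+-1)=h+M^{-1}Y+O(M^{-n})$, with $Y$ expandable and the error bounded in operator norm. Let $U_0$ be the propagator of $h$, which preserves $\K_\infty$ by the argument for~(\ref{eq:growth}). Then $\tilde U(s',s)=\e^{\I M(s'-s)/\hbar}U_+(s',s)$ obeys
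\[
\tilde U(s',s)=U_0(s',s)+\frac{1}{\I\hbar M}\int_s^{s'}\D t\ \tilde U(s',t)\,Y(t)\,U_0(t,s)+O(M^{-n})\ .
\]
Apply this to a fixed vector in $\K_\infty$ and iterate $n$ times. In the remainder, the unitary factor $\tilde U$ stands to the left of all unbounded operators, so the remainder has norm $O(M^{-n})$. Hence the Dyson series of~(\ref{eq:NNLO}) is the asymptotic expansion of the exact invariant transition amplitude, to all orders on bounded time intervals.

\section{\label{sec:bianchi}The Bianchi I Model with a Scalar Field}

\subsection{Classical theory}

We add a self-interacting scalar field $\varphi$ to the Kasner model. In Misner variables, with suitable units and lapse, the constraint is
\begin{equation}
-p_\alpha^2+k^2+p_\varphi^2+\e^{6\alpha}\mathcal{V}(\varphi)=0\ ,\qquad k^2=p_+^2+p_-^2\ .
\end{equation}
We take $\mathcal{V}\geq\mathcal{V}_0>0$ to be smooth and bounded, with bounded derivatives of all orders. This includes $\mathcal V_0+\mathcal V_1\tanh^2\varphi$ and $\mathcal V_0+\mathcal V_1(1+\cos\varphi)$ with $\mathcal V_1>0$. The anisotropy momenta $p_\pm$ are conserved, but $p_\alpha$ is not. We label the surfaces of constant scale factor by
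\[
t=\alpha+\tfrac13\e^{3\alpha}\ ,\qquad\lambda:=\frac{\D\alpha}{\D t}=\frac{1}{1+\e^{3\alpha}}\ ,
\]
and we rescale the lapse by $\lambda^2$.

\subsection{Quantum theory}

Setting $\Psi=\lambda^{1/2}\psi$ in the Wheeler-DeWitt equation and multiplying by $\lambda^{3/2}$, we obtain~(\ref{eq:C}) with $\epsilon=\hbar$ and
\begin{equation}\label{eq:Abianchi}
A(t)=\lambda^2\left(k^2-\hbar^2\partial_\varphi^2\right)+(1-\lambda)^2\mathcal{V}(\varphi)+\tfrac94\hbar^2\lambda^2(1-\lambda)(1-3\lambda)\ .
\end{equation}
For nonconstant $\mathcal{V}$, these operators do not commute at different times. The model is an orthogonal sum of shells $0<k_0\leq k\leq k_1$, and we verify the assumptions on each shell.

The sum of the first two terms of~(\ref{eq:Abianchi}) is at least $k_0^2\mathcal{V}_0/(k_0^2+\mathcal{V}_0)$. The last term vanishes as $t\to\pm\infty$. Hence (A1) holds for a suitable $w$, and with $w=0$ for small $\hbar$.

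For (A2), let $p=-\I\hbar\lambda\partial_\varphi$. The operator $B-p^2$ is a function of $\varphi$ and $k$ with uniformly bounded derivatives in $\varphi$. Commuting powers of $p$ through it shows that $\|B^lv\|$ is equivalent to $\|(1+p^2)^lv\|$, uniformly in $t$ and $\hbar\leq1$. Next, $\dot\lambda=-3\lambda^2(1-\lambda)$, so $\lambda$ behaves as $1/3t$ at late times and approaches one exponentially at early times. For $j\geq1$, it follows that $\partial_t^j\lambda^2=O(\jt^{-j})\lambda^2$ and that the $j$th derivative of any polynomial in $\lambda$ is $O(\jt^{-j-1})$. This proves (A2).

Finally, $t\dot B=-6t\lambda(1-\lambda)p^2+O(|t|^{-1})$. The coefficient of $p^2$ is negative for $t>0$ and tends to zero as $t\to-\infty$, which proves (A3).

Results I--III therefore apply. The physical Hilbert space consists of an expanding and a contracting sector, each unitarily equivalent to $L^2(\mathbb{R}^3)$ at every value of the scale factor. The invariant extensions of $\varphi$ and $p_\varphi$ are self-adjoint and satisfy the canonical commutation relation in Weyl form. They evolve unitarily for all $\alpha$. On each shell, the generator $\lambda^{-1}H_\sigma$ of evolution in $\alpha$ has the expansion~(\ref{eq:allorders}), which begins with a quantization of the classical reduced Hamiltonian $\sigma(k^2+p_\varphi^2+\e^{6\alpha}\mathcal{V})^{1/2}$. If $\varphi$ is an angle, the Cauchy surfaces at fixed $p_\pm$ are circles, and Result II holds for every Cauchy temporal function $\chi(\alpha,\varphi)$.

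The same verification covers a closed Friedmann universe in which $k$ is the momentum of a second, massless field. The curvature adds $-\lambda^2\e^{4\alpha}=-\lambda^{2/3}(1-\lambda)^{4/3}$ to~(\ref{eq:Abianchi}). The $j$th derivative of this term is $O(\jt^{-j-2/3})$, so it only changes the choice of $w$. For small $k$ and $\mathcal V$, there are classical orbits that recollapse or bounce. Results I, II, and III(a) hold nevertheless.

\section{\label{sec:conclusions}Conclusions}

We have shown that the operator Faddeev-Popov method of~\cite{C19} can fail when the clock interacts, and that it succeeds once the branches are defined by the signed crossing number $N$. For every constraint that satisfies (A1)--(A3), the resulting observables resolve the identity, preserve the operator algebra, and evolve with a self-adjoint Hamiltonian in the induced inner product. For this class, the admissibility conditions assumed in~\cite{C20} are thus proved without any separability of the constraint.

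When $A(t)$ is uniformly positive, WKB evolution approximates this exact dynamics to every order, with errors bounded in operator norm. For these models, this extends the next-to-leading-order unitarity of~\cite{CK,C22} to all orders and relates it to group averaging.

The results have definite limits. We treat a single constraint, with a gap at both ends of the clock's range. Models in which some branch always recollapses are excluded, and the dimension count of Sec.~\ref{sec:general} shows that a two-sector construction cannot cover every model. Our cosmological example requires a bounded potential. If the clock has turning points, the exact theory exists, but we make no claim that its sectors describe classical branches. Finally, we have identified the Hamiltonian only for the clock $t$, although the unitary maps exist between all Cauchy slices. Constraints with permanently closed channels and systems with several constraints are the natural next cases.

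\end{document}
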